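\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{{\rm cf}}
\newcommand{\rk}{{\rm rk}}

\title{The Erd\H{o}s--Rado arrow for singulars by pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shelah's theorem that
$\lambda\rightarrow(\lambda,\omega+1)^2$ whenever $\cf(\lambda)$ is
uncountable and $2^{\cf(\lambda)}<\lambda$. It uses only ranks of
well-founded relations, the pigeonhole principle and Fodor's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Given a colouring of pairs in red and green, call a set \emph{red}
(\emph{green}) if all its pairs are red (green). The relation
$\lambda\rightarrow(\lambda,\omega+1)^2$ says that every such colouring of
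$[\lambda]^2$ has a red set of cardinality $\lambda$ or a green set of
order type $\omega+1$. This strengthening of the Erd\H{o}s--Dushnik--Miller
theorem \cite{DM} is classical for regular uncountable $\lambda$
\cite[Theorem 11.3]{EHMR}. It fails at cofinality $\omega$, and
canonization yields it for singular strong limit cardinals of uncountable
cofinality. The other singular cardinals are the subject of
\cite[Question 11.4]{EHMR}.

Shelah and Stanley \cite{ShSt} obtained the relation from
$\aleph_0<\cf(\lambda)$, $2^{\cf(\lambda)}<\lambda$ and the existence of a
nice normal filter on $\cf(\lambda)$. They also announced that it can
consistently fail at $\aleph_{\omega_1}$. Shelah \cite{Sh} then showed that
the nice filter is not needed (see also the exposition in \cite{Ri}):

\begin{theorem}[Shelah]
\label{main}
Let $\lambda$ be a cardinal of uncountable cofinality $\kappa$, with
$2^\kappa<\lambda$. Then $\lambda\rightarrow(\lambda,\omega+1)^2$.
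\end{theorem}

The proof in \cite{Sh} has two levels of ranks. First, finite green sets
are ranked in well-founded trees. Then the resulting functions on $\kappa$
are given their Galvin--Hajnal ranks \cite{GH}, and these are minimized
over all normal filters on $\kappa$. The argument ends with two cases, and
depends on the normality of an ideal $J[f,D]$ derived from the second rank.

Our proof does without the second level: it has no Galvin--Hajnal rank, no
auxiliary filters or ideals, and no division into cases. We keep from
\cite{ShSt} and \cite{Sh} the red blocks, the tree ranks and the trimming of
the blocks (Stages A and B below), as well as the idea of using
$2^\kappa<\lambda$ to make a subset of $\kappa$ constant on a large part of
each block. The new step is the recursion in Stage C. It picks one
representative from each block, and minimizes the tree rank in each block
separately, over finite sets of earlier representatives only. These finite
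sets can be pressed down, and doing so gives the red set at once.

We need the usual rank of a well-founded relation, in the following form.

\begin{definition}
\label{rank}
Let $T$ be a family of sets with no infinite strictly
$\subseteq$-increasing sequence. For $s\in T$ define recursively
\[
\rk_T(s)=\sup\{\rk_T(t)+1: s\subsetneq t\in T\}.
\]
\end{definition}

Thus a proper extension has smaller rank. If $\mu$ is an infinite cardinal
and $|T|\le\mu$, then all ranks are below $\mu^+$, by induction and the
regularity of $\mu^+$.

We also use two classical facts. We include their standard proofs, since
the proof of the second is the model for Stages C and D.

\begin{claim}
\label{reg}
Let $\theta$ be a regular uncountable cardinal.
\begin{enumerate}
\item If $u_j$ is a finite subset of $j$ for each $j<\theta$, then
$j\mapsto u_j$ is constant on an unbounded subset of $\theta$.
\item $\theta\rightarrow(\theta,\omega+1)^2$.
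\end{enumerate}
\end{claim}

\begin{proof}
(1) For limit $j$ there is $h<j$ with $u_j\subseteq h$. By Fodor's lemma (a
regressive function on a stationary subset of $\theta$ is constant on a
stationary set), one $h$ serves for $\theta$ many $j$. This $h$ has fewer
than $\theta$ finite subsets, and $\theta$ is regular.

(2) Suppose that no green set has order type $\omega+1$. For $j<\theta$
take a maximal $u_j\subseteq j$ such that $u_j\cup\{j\}$ is green; it must
be finite. By (1), $u_j=u$ for all $j$ in an unbounded set $S$. If $i<j$ in
$S$ formed a green pair, then $u\cup\{i\}$ would contradict the maximality
of $u_j$. So $S$ is red.
\end{proof}

\section{The proof}

We prove Theorem \ref{main} in the following form.

\begin{theorem}
Suppose $\aleph_0<\kappa=\cf(\lambda)$ and $2^\kappa<\lambda$. If a
red--green colouring of $[\lambda]^2$ has no green set of order type
$\omega+1$, then it has a red set of cardinality $\lambda$.
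\end{theorem}

\begin{proof}
${}$

\par\noindent
\underline{Stage A}: \emph{Blocks.}
As $\kappa<\lambda$, the cardinal $\lambda$ is singular, hence a limit
cardinal. So we can fix cardinals $\mu_j<\lambda$ for $j<\kappa$, with
supremum $\lambda$, such that, writing $\lambda_j=\mu_j^{++}$,
\begin{enumerate}
\item[$(*)_1$] $2^\kappa\le\mu_0$, and $\lambda_i\le\mu_j$ whenever
$i<j<\kappa$.
\end{enumerate}
By Claim \ref{reg}(2), choose for each $j<\kappa$ a red set
$A_j\subseteq[\mu_j,\lambda_j)$ of cardinality $\lambda_j$.
\medskip

\par\noindent
\underline{Stage B}: \emph{Ranks.}
Fix $j<\kappa$. For $x\in A_j$ let
\[
T_x=\{s\subseteq\mu_j: s\cup\{x\}\text{ is green}\}.
\]
Every member of $T_x$ is finite, since there is no green set of order type
$\omega+1$. In particular $|T_x|\le\mu_j$. Also $T_x$ has no infinite
strictly increasing sequence, as the union of one would be an infinite
member. For finite $s\subseteq\mu_j$ let $r(s,x)=\rk_{T_x}(s)<\mu_j^+$ if
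$s\in T_x$, and let $r(s,x)=\infty$, regarded as larger than all ordinals,
otherwise.

Consider the sets
\[
\{x\in A_j: r(s,x)=\gamma\}\qquad
(s\subseteq\mu_j\text{ finite},\ \gamma<\mu_j^+).
\]
There are at most $\mu_j^+$ of them. Delete from $A_j$ all those that have
cardinality at most $\mu_j^+$, and call the remainder $B_j$. Then
$|A_j\setminus B_j|\le\mu_j^+<\lambda_j$. For finite $s\subseteq\mu_j$ put
\[
f_j(s)=\min\{r(s,x):x\in B_j\},\qquad
C_j(s)=\{x\in B_j:r(s,x)=f_j(s)\}.
\]
Note that $f_j(\emptyset)<\infty$, because $\emptyset$ belongs to every
$T_x$. Moreover,
\begin{enumerate}
\item[$(*)_2$] if $f_j(s)<\infty$, then $|C_j(s)|=\lambda_j$, and
$s\cup\{x\}$ is green for each $x\in C_j(s)$.
\end{enumerate}
[Why? The set $\{x\in A_j:r(s,x)=f_j(s)\}$ meets $B_j$, so it is not one of
the deleted sets. Hence it has $\lambda_j$ elements, of which at most
$\mu_j^+$ lie outside $B_j$. The second assertion holds as
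$r(s,x)<\infty$ means $s\in T_x$.]
\medskip

\par\noindent
\underline{Stage C}: \emph{Representatives.}
By recursion on $i<\kappa$ we choose a finite set $s_i$, a set
$D_i\subseteq B_i$ and a point $y_i\in D_i$. At step $i$ the earlier points
$y_h$ all lie below $\mu_i$, by $(*)_1$.
\begin{enumerate}
\item[(a)] Among the finite subsets of $\{y_h:h<i\}$, let $s_i$ be one at
which $f_i$ takes its least value.
\end{enumerate}
Then $f_i(s_i)\le f_i(\emptyset)<\infty$, so $|C_i(s_i)|=\lambda_i$ by
$(*)_2$. To each $y\in C_i(s_i)$ attach the set
\[
Z_i(y)=\{j: i<j<\kappa\text{ and } f_j(s_i\cup\{y\})<f_j(s_i)\}.
\]
(The functions $f_j$ were all fixed in Stage B, and
$s_i\cup\{y\}\subseteq\lambda_i\le\mu_j$, so this makes sense.) Since
$Z_i(y)\subseteq\kappa$ and $\lambda_i$ is a regular cardinal above
$2^\kappa$, we can complete the step as follows.
\begin{enumerate}
\item[(b)] Let $D_i\subseteq C_i(s_i)$ be a set of cardinality $\lambda_i$
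on which $Z_i$ is constant, and let $y_i$ be any element of $D_i$.
\end{enumerate}
\medskip

\par\noindent
\underline{Stage D}: \emph{Pressing down.}
Apply Claim \ref{reg}(1) to the finite sets $u_j=\{h<j:y_h\in s_j\}$. We
get an unbounded $S\subseteq\kappa$ and a set $s$ such that $s_j=s$ for all
$j\in S$. The set
\[
H=\bigcup_{j\in S}D_j
\]
has cardinality $\sup_{j\in S}\lambda_j=\lambda$. We show that it is red.

Each $D_j$ is red, being contained in $A_j$. So suppose that $i<j$ are in
$S$ and that some $y\in D_i\subseteq C_i(s)$ and $x\in D_j\subseteq C_j(s)$
form a green pair. By $(*)_2$, both $s\cup\{y\}$ and $s\cup\{x\}$ are
green, so $s\cup\{y,x\}$ is green. Since $s\subseteq\mu_i\le y<\mu_j$, the
set $s\cup\{y\}$ is a proper extension of $s$ in $T_x$. Therefore
\[
f_j(s\cup\{y\})\le r(s\cup\{y\},x)<r(s,x)=f_j(s).
\]
This says that $j\in Z_i(y)$. By (b) we have $Z_i(y)=Z_i(y_i)$, and so
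\[
f_j(s\cup\{y_i\})<f_j(s)=f_j(s_j).
\]
But $s\cup\{y_i\}$ is a finite subset of $\{y_h:h<j\}$, so this contradicts
the choice of $s_j$ in (a). Hence $H$ is red.
\end{proof}

\end{document}
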